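\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
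\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The shuffle algebra on degenerate $\CP$ at all parameters]
{The shuffle algebra on degenerate $\CP$\\ at all complex shift parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin, Hashizume, Hoshino, Shiraishi and Yanagida proved that, for indeterminate shift parameters, their shuffle algebra $\calA(q_1,q_2,q_3)$ is commutative and has graded dimensions equal to the partition numbers. We show that for complex parameters this holds if and only if the $q_i$ are distinct and different from $-1$. In particular it holds at roots of unity. There the degenerate $\CP$ condition, which is redundant generically, becomes essential: without it the algebra is larger and noncommutative, and we compute its Poincar\'e series. The proof determines the additional relations that the elliptic Hall algebra acquires at roots of unity.
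\end{abstract}

\maketitle

\section{Introduction}

We determine the exact range of parameters in which the main theorem of Feigin, Hashizume, Hoshino, Shiraishi and Yanagida \cite[Theorem 1.5]{FHHSY} holds. Their proof uses the Gordon filtration, which counts zeros along geometric progressions. At roots of unity these progressions close up and the count breaks down. We work instead with the dual algebra, which is given by generators and relations, and identify $\calA$ with its space of traces.

\subsection{The algebra $\calA$ with complex shift parameters}

Fix $q_1,q_2,q_3\in\bbC^\times$ with $q_1q_2q_3=1$. Put
\[
\chi(x,y)=\prod_{i=1}^3(x-q_iy),\qquad \omega(x,y)=\frac{\chi(x,y)}{(x-y)^3},\qquad D_n=\prod_{1\le i<j\le n}(x_i-x_j),
\]
and $\delta_n=(n-1,\dots,1,0)$. We write $m_\lambda$ for the monomial symmetric polynomials and $\le$ for the dominance order.

\begin{dfn}[Spaces $\hA\supset\bA\supset\calA$]
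The space $\hA_n$ consists of the functions $f=\phi/D_n^2$ whose numerator $\phi$ is a linear combination of the $m_\lambda(x_1,\dots,x_n)$ with $\lambda\le2\delta_n$. The subspace $\bA_n$ is defined by the \emph{wheel conditions}
\begin{equation}\label{eq:wheel}
\phi(x,q_1x,q_1q_2x,x_4,\dots)=\phi(x,q_2x,q_1q_2x,x_4,\dots)=0 .
\end{equation}
The subspace $\calA_n\subset\bA_n$ is defined by the \emph{degenerate $\CP$ condition}: for each $k$, the limits of $f(\xi x_1,\dots,\xi x_k,x_{k+1},\dots,x_n)$ as $\xi\to0$ and as $\xi\to\infty$ are equal. Symbols without a subscript denote direct sums over $n\ge0$.
\end{dfn}

\begin{dfn}[Star product]
For $f\in\hA_m$ and $g\in\hA_n$, put
\[
f*g=\sum_{S\subset\{1,\dots,m+n\},\ |S|=m}f(x_S)\,g(x_{S^c})\prod_{a\in S,\ b\notin S}\omega(x_a,x_b).
\]
\end{dfn}

These are the objects of \cite[\S1.1, \S2.1]{FHHSY}, with the product rescaled by $f\mapsto n!f$. We impose \eqref{eq:wheel} on the numerator so that it also makes sense when some $q_i=1$. All the definitions are symmetric in $q_1,q_2,q_3$.

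\begin{dfn}[Admissible parameters]
The parameters are \emph{admissible} if $q_1,q_2,q_3$ are pairwise distinct and none of them is $-1$.
\end{dfn}

\begin{thm}\label{thm:1}
For all parameters, $(\calA,*)$ is a unital associative algebra.
\begin{enumerate}
\item Its Poincar\'e series is $\prod_{m\ge1}(1-z^m)^{-1}$ if and only if the parameters are admissible. In that case $\calA$ is a polynomial algebra with one generator in each positive degree. Otherwise $\dim\calA_4>5$ or $\dim\calA_5>7$.
\item It is commutative if and only if the parameters are admissible or some $q_i$ equals $1$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:1} is proved in \S\ref{subsec:traces} and \S\ref{subsec:bad}.

\subsection{The degenerate $\CP$ condition at roots of unity}

For indeterminate parameters one has $\calA=\bA$, and the proof in \cite{FHHSY} takes place in $\bA$. This equality can fail after specialization.

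\begin{dfn}[The order $N$]
If $q_1,q_2,q_3$ are roots of unity and none of them is $1$, let $N$ be the order of the group they generate. Otherwise put $N=\infty$, with the convention that there are no nonzero multiples of $N$.
\end{dfn}

If the parameters are admissible and $N<\infty$, then the six numbers $q_i^{\pm1}$ are distinct and different from $1$. Hence $N\ge7$.

\begin{thm}\label{thm:2}
Let the parameters be admissible. If $N=\infty$, then $\bA=\calA$. If $N<\infty$, then $\bA$ is not commutative, and
\[
\sum_{n\ge0}(\dim\bA_n)z^n=\prod_{m\ge1}\frac1{(1-z^m)(1-z^{mN})}.
\]
\end{thm}

For example, take $(\zeta,\zeta^2,\zeta^4)$ with $\zeta$ a primitive seventh root of unity. Then $\dim\calA_7=15$ and $\dim\bA_7=16$. Theorem \ref{thm:2} is proved in \S\ref{subsec:heis} and \S\ref{subsec:comm}.

\subsection{Relations in the elliptic Hall algebra}

Both theorems rest on a result about the elliptic Hall algebra of Burban and Schiffmann \cite{BS}. Let $E^\circ$ be the specialization, at our parameters, of the subalgebra generated by the rank one elements $e_k$, $k\in\bbZ$. The precise definitions are in \S\ref{subsec:pre}.

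\begin{thm}\label{thm:3}
Let the parameters be admissible.
\begin{enumerate}
\item The convex monomials form a basis of $E^\circ$.
\item The relations among the $e_k$ in $E^\circ$ follow from those of length two and three, together with one relation $B_\z=0$ of degree $\z$ for each $\z=(n,d)\in N\bbZ^2$ with $n>0$. Modulo the relations of length less than $n$, the element $B_\z$ is central and nonzero.
\end{enumerate}
\end{thm}

For indeterminate parameters, the convex basis is due to \cite{BS}, the presentation by quadratic and cubic relations to Schiffmann \cite{S}, and the identification with the shuffle algebra to Schiffmann--Vasserot \cite{SV} and Negu\c{t} \cite{N1}.

The closest work on special parameters is \cite{N2}, which proves that the full shuffle algebra is generated in degree one when $|q_1|,|q_2|<1$. A weaker sufficient condition is recorded in \cite[\S2]{JN}. Both conditions exclude roots of unity. The integral shuffle algebras of \cite{N3,JN} are different objects, defined by stronger divisibility conditions. I know of no earlier treatment of the wheel conditions \eqref{eq:wheel} with all $q_i$ roots of unity.

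The straightening of lattice paths by the Jacobi identity comes from \cite{BS,S}. Here it has to be done without dividing by $1-q_i^k$. The duality between wheel conditions and cubic relations is that of \cite{N1,NSS}. The extension constructed in \S\ref{subsec:ext} is modelled on the central extension of \cite{BS}.

\subsection{Plan of the paper}
Theorem \ref{thm:3} is proved in \S\ref{sect:hall}. In \S\ref{sect:proofs} we dualize it and deduce Theorems \ref{thm:1} and \ref{thm:2}. The parameters are assumed admissible everywhere except in \S\ref{subsec:bialg} and \S\ref{subsec:bad}.

\section{Convex paths and proof of Theorem \ref{thm:3}}\label{sect:hall}

\subsection{Preliminaries}\label{subsec:pre}

Let $\calO=\bbC[[\hbar]]$ and $\bbK=\bbC((\hbar))$. Put $\tilde q_1=q_1e^\hbar$, $\tilde q_2=q_2e^{\hbar^2}$ and $\tilde q_3=1/\tilde q_1\tilde q_2$. Since $\tilde q_1,\tilde q_2$ are algebraically independent, the generic theory applies over $\bbK$. Over $\calO$ and $\bbK$ we form $\chi$, $\omega$ and the wheel conditions with the $\tilde q_i$. A superscript $\circ$ denotes reduction modulo $\hbar$. Set
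\begin{equation}\label{eq:beta}
\alpha=\prod_i(\tilde q_i-1),\qquad
\beta_j=\prod_i\frac{\tilde q_i^{\,j}-1}{\tilde q_i-1}=\frac1\alpha\sum_i(\tilde q_i^{\,j}-\tilde q_i^{\,-j})\in\calO\quad(j\in\bbZ).
\end{equation}
Then $\beta_1=1$ and $\beta_{-j}=-\beta_j$, and $\beta_2$ is a unit by admissibility.

For $\x=(r,d)\in\bbZ^2\setminus0$, write $r(\x)=r$ for the \emph{rank} and put $\deg\x=\gcd(r,d)$. Let $Z=\{\x: r(\x)\ge1\}$.

\begin{dfn}[Elliptic Hall algebra \cite{BS}]
The $\bbK$-algebra $\calE$ has generators $u_\x$, $\x\in\bbZ^2\setminus0$. Put $P_\x=\beta_{\deg\x}u_\x$, and define $\Theta_\x$ by
\[
1+\alpha\sum_{k\ge1}\Theta_{k\x_0}s^k=\exp\Bigl(\alpha\sum_{k\ge1}P_{k\x_0}\frac{s^k}k\Bigr)\qquad(\x_0\text{ primitive}).
\]
The relations are as follows. Collinear generators commute. If $\det(\x,\y)>0$, one of $\x,\y$ is primitive, and the triangle $0,\x,\x+\y$ has no interior lattice point, then $[u_\y,u_\x]=\Theta_{\x+\y}$.
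\end{dfn}

The difference $\Theta_{k\x_0}-P_{k\x_0}/k$ is an $\calO$-combination of products of two or more $P_{j\x_0}$. We call $(\va,\vb)$ a \emph{minimal pair} if $\det(\vb,\va)=\deg(\va+\vb)$. We shall use the relations
\begin{equation}\label{eq:basic}
\begin{aligned}
[u_\va,u_\vb]&=\Theta_{\va+\vb}&&\text{for a minimal pair }(\va,\vb),\\
[u_\vb,P_{j\va}]&=\pm\beta_ju_{\vb+j\va}&&\text{for }\det(\va,\vb)=\pm1,\ j\ge1.
\end{aligned}
\end{equation}
The group $SL_2(\bbZ)$ acts on $\calE$ by permuting the generators. The map $\tau:u_{(r,d)}\mapsto u_{(r,-d)}$ is an anti-automorphism.

A monomial $P_{\x_1}\cdots P_{\x_k}$ with $\x_i\in Z$ is drawn as the path with steps $\x_1,\dots,\x_k$. It is \emph{convex} if the slopes weakly increase. In $\calE$ we identify convex monomials that differ by the order of collinear factors. Put $e_k=u_{(1,k)}$. We quote two results.

\smallskip
\noindent(E1) (\cite{BS}; see \cite[\S1.2, \S5.1]{S}.) The convex monomials form a basis of the subalgebra $\calE^>$ generated by the $e_k$. A non-convex product $P_\x P_\y$ is a combination of convex monomials whose slopes lie between those of $\y$ and $\x$. As a vector space, $\calE$ is the tensor product of the subalgebras generated by the $u_\x$ of positive, zero and negative rank.

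\smallskip
\noindent(E2) (\cite{SV}, \cite[\S\S2--3]{N1}.) Identify the word $e_{k_1}\cdots e_{k_n}$ with $x_1^{k_1}\cdots x_n^{k_n}$. Then
\[
\sh(R)=\sum_{\sigma\in\mathfrak S_n}\sigma\Bigl(R\prod_{i<j}\omega(x_j,x_i)\Bigr)
\]
induces an isomorphism from $\calE^>$ onto the space of all $\phi/D_n^2$, where $\phi$ is a symmetric Laurent polynomial satisfying the wheel conditions.

\smallskip
Let $\calF$ be the free $\calO$-algebra on the $e_k$. Let $I$ be the kernel of $\calF\to\calE$, and put $E=\calF/I$. An integer subscript denotes the rank, and a vector subscript the $\bbZ^2$-degree. By (E2), $I_2$ contains the \emph{quadratic relations}
\begin{equation}\label{eq:quad}
\chi(x_1,x_2)\,(x_1^ix_2^j+x_1^jx_2^i)\qquad(i,j\in\bbZ).
\end{equation}
The ring $\Lambda_n$ of symmetric Laurent polynomials over $\calO$ acts on $\calF_n$ and preserves $I_n$. The power sum $p_k$ acts as the derivation $e_j\mapsto e_{j+k}$, which is $\sgn(k)\operatorname{ad}u_{(0,k)}$.

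\begin{dfn}[Shift operators]
Given $\va,\vb$ with $\det(\va,\vb)=1$, put $v_j=u_{\vb+j\va}$ and $A_i=[\,\cdot\,,u_{i\va}]$. Define $\ve_l$ by
\[
\sum_{l\ge0}\ve_ls^l=\exp\Bigl(\sum_{i\ge1}(-1)^{i-1}A_i\frac{s^i}i\Bigr).
\]
In particular $\ve_2=(A_1^2-A_2)/2$.
\end{dfn}

Since $A_iv_j=v_{j+i}$, the operator $\ve_l$ sends a word in the $v_j$ to the sum of all words obtained by raising $l$ distinct indices by one. The element $\Theta_{l\vb}$ is a combination of words of length $l$, and $v_j\mapsto v_{j+1}$ is induced by $SL_2(\bbZ)$. Hence in $\calE$ we have
\begin{equation}\label{eq:shift}
\ve_l\Theta_{l\vb}=\Theta_{l(\va+\vb)},\qquad \ve_i\Theta_{l\vb}=0\quad(i>l).
\end{equation}

\subsection{Height filtration}

We prove by induction on the rank that the convex monomials form an $\calO$-basis of $E$. This is clear in rank one. Fix $n\ge2$ and assume it in ranks less than $n$. Put
\[
V=E\quad(n\le3),\qquad V=\calF/(I_r:r<n)\quad(n\ge4).
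\]
Then $V_r=E_r$ for $r<n$. We use identities of rank less than $n$ in $V$ without comment. The derivations $p_k$ act on $V$, so we may adjoin commuting elements $u_{(0,\pm1)}$ that implement $\pm p_{\pm1}$. Since $\beta_2$ is a unit, $u_\x$ belongs to $V$ whenever $\x\in Z$, $\deg\x\le2$ and $r(\x)<n$.

\begin{dfn}[Height filtration]
For $\z$ of rank $n$, put $h(\x)=\det(\z,\x)$. Let $F_L=F_L(\z)$ be the sum of the spaces $V_\x V_{\z-\x}$ with $\x,\z-\x\in Z$ and $h(\x)\le L$.
\end{dfn}

These subspaces exhaust $V_\z$, and $[V_\x,V_{\z-\x}]\subset F_{|h(\x)|}$.

\begin{lem}\label{lem:height}
(1) $F_0$ is spanned by the convex monomials with at least two factors. $F_{-1}$ is spanned by those whose slopes are not all equal.

(2) For $L>0$, the quotient $F_L/F_{L-1}$ is spanned by the $[\Theta_\x,\Theta_{\z-\x}]$ with $h(\x)=L$. Either $\Theta$ may be replaced by $P$.
\end{lem}

\begin{proof}
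(1) Consider a non-convex monomial with an intermediate vertex of height $\le0$. It has at least three factors, so it contains a non-convex adjacent pair of rank less than $n$. Rewrite this pair by (E1). The new paths are lower, their slopes stay in a fixed interval, and they still have an intermediate vertex of height $\le0$. The process therefore terminates. The same argument applies with height $<0$.

(2) Let $h(\x)=L$. A convex monomial of degree $\x$ with two or more factors has an intermediate vertex of height less than $L$. The same holds for a convex path from $\x$ to $\z$. So $V_\x V_{\z-\x}\subset F_{L-1}+\calO\Theta_\x\Theta_{\z-\x}$. Finally, $\Theta_{\z-\x}\Theta_\x\in F_{-L}$.
\end{proof}

Write $\z=g\z_0$ with $\z_0$ primitive, and abbreviate $P_j=P_{j\z_0}$ and $\Theta_j=\Theta_{j\z_0}$. Choose $\va_0$ with $\det(\z_0,\va_0)=1$ and $0\le r(\va_0)<r(\z_0)$. Put
\[
\va_k=\va_0+k\z_0,\qquad C_k=[u_{\va_k},u_{\z-\va_k}],\qquad B_\z=[P_1,\Theta_{g-1}]\quad(g\ge2).
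\]
The minimal pairs in $Z$ with sum $\z$ are the $(\va_k,\z-\va_k)$ with $0\le k\le g-1$, where $k=0$ is omitted if $r(\z_0)=1$. Apply $\operatorname{ad}P_j$ to $\Theta_{g-j}=[u_{\va_k},u_{\z-\va_{k+j}}]$. For $k$ and $k+j$ in the above range, \eqref{eq:basic} gives
\begin{equation}\label{eq:coll}
[P_j,\Theta_{g-j}]=\beta_j(C_k-C_{k+j})=j\beta_jB_\z .
\end{equation}
Here the second equality follows from the case $j=1$ of the first. So the $C_k$ are congruent modulo $F_0$. Let $\Theta_\z\in V$ denote any one of them. All heights are multiples of $g$, so
\begin{equation}\label{eq:Fg}
F_g=F_0+\calO\Theta_\z .
\end{equation}

\subsection{Straightening}

\begin{prop}\label{prop:straight}
For every $\z$ of rank $n$ we have $V_\z=F_0+\calO\Theta_\z$.
\end{prop}

\begin{proof}
We show that $F_L(\z)\subset F_{\deg\z}(\z)$ by induction on $L$, for all $\z$ of rank $n$ at once. Let $\z=\x+\y$ with $\x,\y\in Z$ and $h(\x)=L>\deg\z$. By Lemma \ref{lem:height} it suffices to prove that $[\Theta_\x,\Theta_\y]\in F_{L-1}$. The anti-automorphism $\tau$ preserves heights and lets us exchange the roles of $\x$ and $\y$.

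Let $T$ be the triangle $0,\x,\z$. A lattice triangle without interior lattice points either has width one or is twice a unimodular triangle. Since $L>\deg\z$, this leaves three cases.

\medskip
\noindent\emph{Case 1: $T$ has an interior lattice point.}
Each side then has an interior lattice point at lattice distance one from it. To see this, let the side have lattice length $l$ and let the opposite vertex be at distance $k\ge2$. The line at distance one meets $T$ in a segment of length $l(1-1/k)$. For $l\ge2$ this exceeds $1$ unless $l=k=2$, and then every interior point is on that line. For $l=1$, take the vertices to be $(0,0),(1,0),(c,k)$ with $0\le c<k$. Then $c\ge2$, and $(1,1)$ is interior.

Let $\ell_1,\ell_2$ be the lattice distances from the sides $[0,\x]$ and $[\x,\z]$. Choose interior points $\vb,\vb'$ with $\ell_1(\vb)=\ell_2(\vb')=1$. On $T$ we have $r-r(\x)=c_1\ell_1-c_2\ell_2$ with $c_1,c_2>0$. If $r(\vb')\le r(\x)$, then $c_1\le c_2$, and so $r(\vb)\le r(\x)$. Using $\tau$ if necessary, we may therefore assume $r(\vb)\le r(\x)$. Put $\va=\x-\vb$. Then $(\va,\vb)$ is a minimal pair, and $0<h(\va),h(\vb)<L$.

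If $r(\vb)<r(\x)$, then
\[
[\Theta_\x,\Theta_\y]=[u_\va,[u_\vb,\Theta_\y]]-[u_\vb,[u_\va,\Theta_\y]]\in F_{L-1}.
\]

If $r(\vb)=r(\x)$, then $\va=(0,1)$, the slope of $\x$ is an integer, and $L>h(\va)=n$. We have
\[
[\Theta_\x,\Theta_\y]=p_1[u_\vb,\Theta_\y]-[u_\vb,p_1\Theta_\y],
\]
and the last term lies in $F_{L-1}$. Put $\w=\z-(0,1)$. Since $\det(\w,\vb)=L-r(\y)$ lies strictly between $0$ and $L$, induction gives $[u_\vb,\Theta_\y]\in F_0(\w)+\calO\Theta_\w$. By the Leibniz rule,
\[
p_1(V_\vv V_{\w-\vv})\subset F_{\det(\w,\vv)+n-r(\vv)}(\z).
\]
Hence $p_1F_0(\w)\subset F_n$. Represent $\Theta_\w$ by the minimal pair whose first member has the largest rank. This rank is at least $\deg\w$ unless $\w$ has integer slope, so apart from that case $p_1\Theta_\w\in F_n\subset F_{L-1}$.

Suppose that $\w$ has integer slope. The same estimate gives $p_1\Theta_\w\in F_{n+1}$. Also $L=r(\x)(jn-1)$ for some $j\ge1$. For $n\ge4$ this cannot equal $n+1$, so $n+1\le L-1$. For $n\le3$ we have $V=E$, and we use $p_1P_\w=\beta_nu_\z\in F_1$ instead.

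\medskip
\noindent\emph{Case 2: $T$ has width one.}
Using $\tau$, we may assume that $\x=k\x_0$ with $\det(\y,\x_0)=1$ and $k=L\ge2$. Thus $h(\x_0)=1$. If $n\le3$, then $[P_\x,u_\y]=\beta_ku_\z\in F_1$. Let $n\ge4$.

(a) Suppose $r(\y)>r(\x_0)$. Then $u_\y=[u_{\x_0},u_{\y-\x_0}]$ and $[P_\x,u_{\x_0}]=0$. Hence $[P_\x,u_\y]=[u_{\x_0},[P_\x,u_{\y-\x_0}]]\in F_1$.

(b) Suppose $r(\y)=r(\x_0)$. Both ranks are then $1$, so $n=k+1$ and $u_\y=p_{-1}u_{\x_0}$. Hence
\[
[P_\x,u_\y]\equiv p_{-1}[P_\x,u_{\x_0}]=-k\,p_{-1}B_{n\x_0}\pmod{F_1}.
\]
By \eqref{eq:coll} with $j=2$, we have $2B_{n\x_0}=[u_{2\x_0},\Theta_{(n-2)\x_0}]$. Applying $p_{-1}$ gives an element of $F_{n-2}=F_{k-1}$.

(c) Suppose $r(\y)<r(\x_0)$. Put $\va=\y$ and $\vb=\x_0-\y$. Both lie in $Z$, and $\det(\va,\vb)=1$.

\emph{Let $k\ge4$.} Write $y_i=u_{\y+i\x_0}$. By $SL_2(\bbZ)$-symmetry the $y_i$ satisfy \eqref{eq:quad}. The relation with $(i,j)=(k-4,0)$ expresses $y_{k-1}y_0$ as an $\calO$-combination of the $y_iy_{k-1-i}$ with $0\le i<k-1$. This identity has degree $\z-\vb$. Apply $\operatorname{ad}u_\vb$, using $[u_\vb,y_i]=\Theta_{(i+1)\x_0}$ and $h(\y+i\x_0)=i-k<0$. Every resulting term other than $\Theta_\x y_0$ lies in $F_{k-1}$. Therefore so does $\Theta_\x y_0$.

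\emph{Let $k=2$.} We use the shift operators for $(\va,\vb)$. The operators $A_1,A_2$ commute on $V$ because $3r(\va)<n$. By \eqref{eq:shift},
\[
[\Theta_\x,u_\y]=A_1\ve_2\Theta_{2\vb}=\ve_2A_1\Theta_{2\vb}.
\]
By \eqref{eq:basic}, $A_1\Theta_{2\vb}$ is a combination of $v_0v_1$ and $v_1v_0$. So the right side is a combination of $v_1v_2$ and $v_2v_1$, and these lie in $F_1$.

\emph{Let $k=3$.} Here $h(\vb+j\va)=4-3j$. A word $v_iv_jv_l$ with $i,j,l\ge0$ and $i+j+l=4$ therefore lies in $F_2$ unless $i=0$ and $j\le1$. Since $\Theta_\x=[v_0,[v_1,v_2]]$, we get
\[
[\Theta_\x,u_\y]=A_1\Theta_\x\equiv v_0v_1v_3\pmod{F_2}.
\]
Next, by \eqref{eq:basic}, $[v_0,[v_0,v_2]]=[u_\vb,\Theta_{2\x_0}]$ is a combination of $v_1[v_0,v_1]$ and $[v_0,v_1]v_1$. This expresses $v_0v_0v_2$ through other words with non-negative indices. Apply $\ve_2$ to this identity. The only word outside $F_2$ that occurs is $v_0v_1v_3$, and it arises only from $v_0v_0v_2$, with coefficient $1$. Hence $v_0v_1v_3\in F_2$.

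\medskip
\noindent\emph{Case 3: $\x=2\vb$ and $\y=2\va$ with $\det(\va,\vb)=1$.}
Here $L=4$. Using $\tau$, assume $r(\vb)\ge r(\va)$. Then $v_{-1}$ lies in $V$ or equals $u_{(0,1)}$, and $\Theta_{2\vb}=[v_{-1},v_1]$. The equalities $\ve_2v_{-1}=\ve_2v_0=0$ hold in rank less than $n$. Since $A_1$ and $A_2$ commute, also $\ve_2v_1=A_1\ve_2v_0=0$. Hence $\ve_2\Theta_{2\vb}=[v_0,v_2]$, and
\[
[\Theta_\x,P_\y]=\beta_2A_2\Theta_{2\vb}=\beta_2\bigl(A_1^2\Theta_{2\vb}-2[v_0,v_2]\bigr)\in F_2 .\qedhere
\]
\end{proof}

By Lemma \ref{lem:height}(1), the convex monomials span $E_n$. They are independent by (E1). This completes the induction and proves Theorem \ref{thm:3}(1).

\subsection{Collinear commutators}

Let $n\ge4$ and $M=\ker(V_n\to E_n)$. Since $E_n$ is $\calO$-free, $M^\circ$ is the kernel of $V_n^\circ\to E_n^\circ$.

\begin{prop}\label{prop:M}
Let $\z=g\z_0$ have rank $n$. Then $M_\z=0$ unless $N\mid g$. If $N\mid g$, then $M_\z=\calO B_\z$, and $[\Theta_j,\Theta_{g-j}]=\beta_jB_\z$ for $0<j<g$.
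\end{prop}

\begin{proof}
Adjacent collinear factors of total rank less than $n$ commute in $V$. By Proposition \ref{prop:straight} and (E1), $M_\z$ is therefore spanned by the $[P_j,P_{g-j}]$ with $0<j<g$. In particular $M_\z=0$ for primitive $\z$. Let $g\ge2$ and write $B=B_\z$.

Suppose $r(\z_0)=1$. We have just seen that $V$ and $E$ agree in the primitive degrees $\z\pm(0,1)$. So the derivation of \eqref{eq:coll} remains valid for $0\le k<k+j\le g$, with the help of $u_{(0,\pm1)}$. For $j=g$ we apply $\operatorname{ad}P_g$ to $[u_{(0,1)},u_{(0,-1)}]=0$, where $P_g\in V$ is any lift. This gives $g\beta_gB=0$.

Thus for every $\z_0$, \eqref{eq:coll} holds for $0<j<g$. Products of lower terms contribute nothing to these commutators, so
\[
[P_j,P_{g-j}]=j(g-j)\beta_jB,\qquad[\Theta_j,\Theta_{g-j}]=\beta_jB .
\]
Hence $M_\z=\calO B$. Antisymmetry gives $(\beta_j+\beta_{g-j})B=0$.

Assume $B\ne0$, and put $s_j=\beta^\circ_j+\beta^\circ_{g-j}$ for $j\in\bbZ$. Then $s_1=\dots=s_{g-1}=0$. This excludes $g=2$ and $g=4$, since $\beta_1$ and $\beta_2$ are units.

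We claim that $\beta_g^\circ=0$ if $g=3$ or $g=5$. This was shown above when $r(\z_0)=1$. Otherwise write $\z_0=\va+\vb$ with $\va,\vb\in Z$ and $\det(\va,\vb)=1$. The elements $\beta_1,\dots,\beta_{g-1}$ are units, because $\beta_{g-j}^\circ=-\beta_j^\circ$. If $\beta_g$ were also a unit, then $A_1,\dots,A_g$ would act on $V$, and $\sum\ve_ls^l$ would be multiplicative modulo $s^{g+1}$. Apply $\ve_g$ to $[v_0,\Theta_{(g-1)\vb}]=0$. Using \eqref{eq:shift} in rank less than $n$, we would get
\[
0=[v_1,\Theta_{(g-1)\z_0}]=B .
\]
This proves the claim.

If $g=3$, the claim shows that some $q_i$, say $q_1$, is a primitive cube root of unity. Then $\beta_2^\circ=1-q_1^2(q_2+q_3)$. So $s_1=0$ gives $q_2+q_3=2q_1$, while $q_2q_3=q_1^2$. This forces $q_1=q_2=q_3$, which is not admissible.

Now let $g\ge5$. By \eqref{eq:beta}, the sequence $s_j=\beta_j^\circ-\beta^\circ_{j-g}$ satisfies the recurrence of order six with characteristic polynomial $\prod_i(t-q_i)(t-q_i^{-1})$. It has six consecutive zeros:
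\begin{itemize}
\item for $g\ge7$ these are $s_1,\dots,s_6$;
\item for $g=5$ the claim gives $s_0=0$;
\item for $g=6$ the recurrence gives $s_0+s_6=0$, and $s_0=s_6$.
\end{itemize}
Hence $\beta_j^\circ$ is periodic in $j$ with period $g$.

If no $q_i$ is $1$, the six numbers $q_i^{\pm1}$ are distinct. Then \eqref{eq:beta} gives $q_i^g=1$ for all $i$, that is, $N\mid g$. If $q_3=1$, say, then
\[
\beta_j^\circ=j\,\frac{(q_1^j-1)(q_1^{-j}-1)}{(q_1-1)(q_1^{-1}-1)} .
\]
Periodicity gives $\beta_g^\circ=0$, so $q_1^g=1$. But then $\beta_{g+1}^\circ=g+1\ne\beta_1^\circ$, a contradiction.
\end{proof}

\subsection{The central extension at roots of unity}\label{subsec:ext}

In this subsection $N<\infty$ and $N\mid n$. We write $P_j=P_{(j,0)}$, $\Theta_j=\Theta_{(j,0)}$ and $B=B_{(n,0)}$.

\begin{prop}\label{prop:central}
For $N\mid d$, the operator $p_d$ is invertible on $M^\circ$. The space $M^\circ$ is central in $V^\circ$.
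\end{prop}

\begin{proof}
The $\Lambda_n$-module $M$ is finitely generated. A point of the support of $M^\circ$ is a multiset $X$ of $n$ nonzero complex numbers. We show that $X$ lies in one coset of the group $\mu_N$ generated by the $q_i$.

Otherwise $X=X'\sqcup X''$ with $0<k=|X'|<n$, and no coset meets both parts. Complete all modules at the maximal ideal $(\hbar,X)$. Then $\calF_n$ splits into summands indexed by the orderings of $X$.

Suppose that entries $i$ and $i+1$ of an ordering lie in different parts. Then $\chi(x_i,x_{i+1})$ is invertible on this summand and on the one with these entries transposed. The elements symmetric in $x_i,x_{i+1}$ form the graph of an isomorphism between the two summands. By \eqref{eq:quad}, the two summands have the same image in $V_n$. So the completed $V_n$ is the image of the summand $S$ of the completed $E_k\otimes E_{n-k}$ that lies over $(X',X'')$.

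By (E2), taking numerators embeds $S$ in the completion of $\Lambda_k\otimes\Lambda_{n-k}$ at $(X',X'')$. This ring is the completed $\Lambda_n$. On it, the shuffle product is multiplication by the unit $\prod_{a\le k<b}\chi(x_b,x_a)/(x_b-x_a)$. Thus $S$ injects into the completed $E_n$. So $M$ vanishes at $X$, a contradiction.

If $X\subset\xi\mu_N$ and $N\mid d$, then $p_d(X)=n\xi^d\ne0$. This proves the first assertion. By Proposition \ref{prop:M}, $M^\circ$ is therefore spanned by the elements $p_dB$.

Now $2B=[u_{(2,0)},\Theta_{n-2}]$, and $e_0$ commutes with both entries in rank less than $n$. So $[B,e_0]=0$. Proposition \ref{prop:M} gives $p_{\pm1}B=0$, so $[B,e_{k\pm1}]=p_{\pm1}[B,e_k]$. Hence $B$ is central. The derivations $p_d$ preserve the centre.
\end{proof}

\begin{prop}\label{prop:nonzero}
$B\ne0$ in $V^\circ$.
\end{prop}

\begin{proof}
Put $v_k^\pm=u_{(k,\pm1)}$, $T_r=\sgn(r)\Theta_r$ and $T_0=0$. For $r\ne0$, $T_r$ equals $P_r/r$ plus products of two or more $P_j$. The following relations hold in $\calE$ with $c=0$, for $k,l\in\bbZ$ and $i,j\ne0$:
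\begin{equation}\label{eq:ext}
\begin{gathered}
[v_k^+,P_j]=\beta_jv^+_{k+j},\qquad[P_j,v^-_l]=\beta_jv^-_{l+j},\\
[v_k^+,v_l^-]=T_{k+l}-k\,\delta_{k+l,n}\,c,\qquad [P_i,P_j]=ij\beta_i\,\delta_{i+j,n}\,c .
\end{gathered}
\end{equation}
Let $E^\pm$ be the $\calO$-algebra generated by the $v_k^\pm$. It is a rotated copy of $E$. By (E1) and \eqref{eq:ext},
\[
\calE_\calO=E^-\otimes\calO[P_j:j\ne0]\otimes E^+
\]
is a subalgebra of $\calE$. It contains $e_0=P_1$. By the convex bases of $E^\pm$, it contains every other $e_k$ as well.

Let $\calG$ be the $\bbC$-algebra with generators $v_k^\pm$, $P_j$ and $c$, where $c$ has degree $(n,0)$. Its relations are \eqref{eq:ext} modulo $\hbar$, and the vanishing of the product of $c$ with any generator, on either side. The last relation in \eqref{eq:ext} is antisymmetric because $\beta^\circ_{n-i}=-\beta_i^\circ$. We fix any ordering of the factors in $T_r$.

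Use the relations to move each $v^-$ to the left and each $v^+$ to the right, and to order the $P_j$. The only overlap that is not immediate is the Jacobi identity for $(P_j,v_k^+,v_l^-)$:
\[
[P_j,T_{k+l}]=-\beta^\circ_j[v^+_{k+j},v^-_l]+\beta^\circ_j[v_k^+,v^-_{l+j}].
\]
Both sides equal $j\beta^\circ_j\delta_{j+k+l,n}c$. For $j=n$ this uses $\beta_n^\circ=0$. By the diamond lemma \cite{B},
\[
\calG=\bbC c\ \oplus\ \bbC\langle v^-\rangle\otimes\bbC[P_j]\otimes\bbC\langle v^+\rangle .
\]

Let $R^\pm$ be the ideal of relations among the $v^\pm_k$ in $(E^\pm)^\circ$. Its elements involve only words of length at least two. Consider the following subspace of the second summand:
\[
\calN=R^-\otimes\bbC[P_j]\otimes\bbC\langle v^+\rangle+\bbC\langle v^-\rangle\otimes\bbC[P_j]\otimes R^+ .
\]
Then $\calN\oplus\bbC c$ is the kernel of $\calG\to\calE_\calO^\circ$. We claim that $\calN$ itself is an ideal.

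Let $X\in\calN$ be homogeneous and let $y$ be a generator. The products $Xy$ and $yX$ can involve $c$ only if they have degree $(n,0)$. In that case the second coordinate of the degree of $X$ is $0$ or $\pm1$. So every word of $X$ begins with some $v^-$ and ends with some $v^+$. But the subspaces $v_l^-\calG$ and $\calG v_k^+$ lie in the second summand. This proves the claim.

Thus $\calG/\calN$ is an extension of $\calE_\calO^\circ$ by the line $\bbC c$ in degree $(n,0)$. The $e_k$ lift uniquely to it, and the lifts satisfy all relations of rank less than $n$. We obtain a homomorphism $V^\circ\to\calG/\calN$ that sends $B$ to $[P_1,T_{n-1}]=c\ne0$.
\end{proof}

Propositions \ref{prop:M}, \ref{prop:central} and \ref{prop:nonzero} together prove Theorem \ref{thm:3}(2).

\section{Duality, and proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sect:proofs}

\subsection{Bialgebra structure}\label{subsec:bialg}

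In this subsection the parameters are arbitrary. The space $\bA$ is closed under $*$, as in \cite[\S2.1]{FHHSY}. Indeed, each summand of the numerator of $f*g$ vanishes on a wheel. Either the wheel lies among the variables of one factor, or it is split and some $\chi(x_a,x_b)/(x_a-x_b)$ vanishes. If some $q_i=1$, the denominator is cancelled first.

Define $\Delta:\bA\to\bA\otimes\bA$ by its components
\[
\Delta_{k,n-k}f=\lim_{\xi\to\infty}f(\xi x_1,\dots,\xi x_k,x_{k+1},\dots,x_n).
\]
Since $\omega(x,0)=\omega(0,y)=1$, this makes $\bA$ a connected graded bialgebra (compare \cite[\S2.4]{FHHSY} and \cite[\S5.1]{N1}). By homogeneity, the degenerate $\CP$ condition says exactly that $\Delta f=\Delta^{\rm op}f$. Hence $\calA$ is a subalgebra.

We expand functions in the region $|x_1|\gg|x_2|\gg\cdots$. Elements of $\hA_n$ then become power series in $t_i=x_{i+1}/x_i$. Let $\epsilon_1=1\in\calA_1$ and $\gamma=\sum_i(q_i^{-1}-q_i)=\prod_i(1-q_i)$. For $f\in\hA_n$ we have
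\begin{equation}\label{eq:comm}
\begin{gathered}
f*\epsilon_1-\epsilon_1*f=\sum_{b=1}^{n+1}f(x_1,\dots,\widehat{x_b},\dots,x_{n+1})\,W_b,\\
W_b\equiv\gamma\Bigl(\sum_{a<b}\frac{x_b}{x_a}-\sum_{a>b}\frac{x_a}{x_b}\Bigr)\pmod{t_1^2,\dots,t_n^2}.
\end{gathered}
\end{equation}
Here $W_b=\prod_{a\ne b}\omega(x_a,x_b)-\prod_{a\ne b}\omega(x_b,x_a)$. The congruence follows from the expansions $\omega(1,t)=1+(3-\sum q_i)t+\cdots$ and $\omega(t,1)=1+(3-\sum q_i^{-1})t+\cdots$.

\subsection{The dual algebra}

Let $U=\calF^\circ/(I_2^\circ,I_3^\circ)$. Let $\calH_n$ be the quotient of $U_{(n,0)}$ by the span of the words $e_{k_1}\cdots e_{k_n}$ that have a negative partial sum $k_1+\dots+k_j$. Concatenation makes $\calH=\bigoplus\calH_n$ an algebra.

Let $f=\phi/D_n^2$, where $\phi$ is a symmetric Laurent polynomial. For $R\in\calF_n$, let $\langle f,R\rangle$ be the constant term of the expansion of
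\[
R\,f\Big/\prod_{i<j}\omega(x_i,x_j).
\]

\begin{prop}\label{prop:dual}
This pairing identifies $\bA_n$ with $\calH_n^*$, and $\Delta$ with the dual of the product of $\calH$. Consequently $\calH$ is a connected graded Hopf algebra, and $\calA=(\calH/[\calH,\calH])^*$, where $[\calH,\calH]$ is the linear span of the commutators.
\end{prop}

\begin{proof}
\emph{Step 1.} Over $\bbK$, a function $f$ satisfying the wheel conditions annihilates $I$. Indeed, by (E2), $f=\sum_\sigma\sigma\bigl(Q\prod_{i<j}\omega(x_i,x_j)\bigr)$ for some Laurent polynomial $Q$. Relabel the variables in each term. This shows that $\langle f,R\rangle$ is the constant term of $Q\sh(R)/\prod_{i<j}\omega(x_j,x_i)$, expanded in the opposite region. Reducing modulo $\hbar$, we see that every $f$ in two variables annihilates $I_2^\circ$.

\emph{Step 2.} For $n=3$, we show that $f$ annihilates $I_3^\circ$ if and only if $\phi$ satisfies \eqref{eq:wheel}. The two wheels are closed $\bbC^\times$-orbits in $\operatorname{Spec}\Lambda_3^\circ$, and they are exchanged by $x\mapsto x^{-1}$. Let $c_1,c_2,c_3$ be the elementary symmetric polynomials. On either wheel,
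\[
c_1^3c_3-c_2^3=(x_1^2-x_2x_3)(x_2^2-x_1x_3)(x_3^2-x_1x_2)
\]
is nonzero, because the $q_i$ are distinct. So both orbits are free, and the invariant $c_1^3/c_3$ separates them. Their union therefore has coordinate ring $\bbC[t^{\pm1}]\times\bbC[t^{\pm1}]$.

In particular, evaluation at the two wheels is surjective in each degree. So every $\phi$ satisfying \eqref{eq:wheel} lifts to $\calO$, and it annihilates $I_3^\circ$ by Step 1.

The annihilator of $I_3^\circ$ is a graded ideal of $\Lambda_3^\circ$. If it were strictly larger than the ideal of the two wheels, it would have codimension at most one in each degree. Since $\dim\hA_3=5$, we would get four independent functionals on $E^\circ_{(3,0)}/F_{-1}$. This space has dimension three, a contradiction.

\emph{Step 3.} Let $f\in\hA_n$. The series $f/\prod_{i<j}\omega(x_i,x_j)$ is a power series in the $t_i$. So $f$ annihilates the words with a negative partial sum.

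Conversely, take a functional on $\calF^\circ_{(n,0)}$ that annihilates these words and the ideal generated by \eqref{eq:quad}. Its generating series $\Psi$ is a power series in the $t_i$, and $\Psi\prod_{i<j}\chi(x_i,x_j)$ is antisymmetric. The exponents of this product are dominated by $3\delta_n$ in every ordering. It is therefore a polynomial of the form $D_n\phi$ with $\phi/D_n^2\in\hA_n$.

Now fix two or three consecutive variables. The factors $(x_i-x_j)/\chi(x_i,x_j)$ that involve some other variable form an invertible series in the other variables. Its coefficients are symmetric Laurent polynomials in the fixed variables. By Steps 1 and 2, every $f\in\hA_n$ annihilates the ideal $(I_2^\circ)$, and $f$ annihilates $(I_3^\circ)$ if and only if it satisfies \eqref{eq:wheel}. Hence $\bA_n=\calH_n^*$.

Finally, $\Delta_{k,n-k}$ is obtained by setting $t_k=0$, and this is dual to concatenation.
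\end{proof}

\subsection{A Heisenberg algebra}\label{subsec:heis}

Fix lifts to $\calH$ of the elements $\Theta_{(n,0)}$:
\[
\Theta_1=e_0,\qquad\Theta_n=[e_1,(\operatorname{ad}e_0)^{n-2}e_{-1}]\quad(n\ge2).
\]
Let $K$ be the image in $\calH$ of $I^\circ$. By Theorem \ref{thm:3}(1) and Lemma \ref{lem:height}(1),
\begin{equation}\label{eq:poly}
\calH/K=\bbC[\Theta_1,\Theta_2,\dots].
\end{equation}
If $N=\infty$, then $K=0$ by Theorem \ref{thm:3}(2). In that case $\calH$ is commutative, so $\calA=\bA$, and its Poincar\'e series is $\prod_m(1-z^m)^{-1}$.

Let $N<\infty$. Put $B_m=[\Theta_1,\Theta_{mN-1}]$. Let $K_m$ be the image in $\calH$ of the ideal generated by the $I^\circ_r$ with $r\le mN$, and put $K_0=0$.

By Theorem \ref{thm:3}(2), $K_m$ is spanned modulo $K_{m-1}$ by products $B_{(mN,d)}X$, and in each of them the two factors may be exchanged. If $d\ne0$, one of the two orders has a negative partial sum. Hence
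\begin{equation}\label{eq:K}
K_m=\sum_{l\le m}B_l\calH,\qquad K=\bigcup_mK_m,\qquad B_m\text{ is central modulo }K_{m-1}.
\end{equation}

Let $\fa$ be the augmentation ideal of $\calH$. The Hopf algebra $\gr\calH=\bigoplus_r\fa^r/\fa^{r+1}$ is generated by primitive elements. By \cite{MM} it is the enveloping algebra $U(\fg)$ of the Lie algebra $\fg$ generated by $\fa/\fa^2$. Let $\theta_n\in\fa/\fa^2$ and $\kappa_m\in\fa^2/\fa^3$ be the classes of $\Theta_n$ and $B_m$.

\begin{prop}\label{prop:heis}
The $\theta_n$ and $\kappa_m$ form a basis of $\fg$. The $\kappa_m$ are central. One has $[\theta_i,\theta_j]=\beta_i^\circ\kappa_m$ if $i+j=mN$, and $[\theta_i,\theta_j]=0$ if $N\nmid i+j$.
\end{prop}

\begin{proof}
Since $K\subset\fa^2$, the $\theta_n$ form a basis of $\fa/\fa^2$ by \eqref{eq:poly}. The formula for $[\theta_i,\theta_j]$ follows from Proposition \ref{prop:M} and \eqref{eq:K}, because $B_l\fa\subset\fa^3$.

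In degree $mN$, the quotient $\calH/K_{m-1}$ is $V^\circ_{(mN,0)}/F_{-1}$. By Lemma \ref{lem:height}(1), $F_{-1}$ injects into $E^\circ$. So $B_m\ne0$ in this quotient, by Proposition \ref{prop:nonzero}. The image of $\fa^3$ in the same quotient is spanned by monomials in the $\Theta_i$ with at least three factors, and the order of these factors is immaterial. This image therefore injects into $\calH/K$. Since $B_m\in K$, it follows that $B_m\notin\fa^3$. Thus $\kappa_m\ne0$.

Finally, $[\Theta_i,B_m]\in K_{m-1}$. So $[\theta_i,\kappa_m]\in\fg$ is a linear combination of products $\kappa_l\theta_j$. By the Poincar\'e--Birkhoff--Witt theorem it is zero.
\end{proof}

The Poincar\'e series in Theorem \ref{thm:2} follows from Propositions \ref{prop:dual} and \ref{prop:heis}.

\subsection{Traces, and Theorem \ref{thm:1} for admissible parameters}\label{subsec:traces}

\begin{prop}\label{prop:traces}
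$\calA=(\calH/K)^*$.
\end{prop}

\begin{proof}
We may assume $N<\infty$. The inclusion $\supset$ holds because $\calH/K$ is commutative. Put $G=U(\fg)$. Passing to leading terms gives
\[
\dim\calA_n=\dim(\calH/[\calH,\calH])_n\le\dim(G/[G,G])_n .
\]
Let $Y$ be a monomial in the $\kappa_l$ and the $\theta_j$ with $j\ge2$. Then
\[
[\theta_{mN-1},\theta_1^{k+1}Y]=-(k+1)\kappa_m\theta_1^kY+\theta_1^{k+1}[\theta_{mN-1},Y],
\]
and the last term lies in $\sum_{l>m}\kappa_lG$. The elements $\theta_1^kY$ span $G$. Descending induction on $m$, in each fixed degree, now gives $\kappa_mG\subset[G,G]$ for all $m$. So $G/[G,G]$ is a quotient of $\bbC[\theta_1,\theta_2,\dots]$, and $\dim\calA_n\le\dim(\calH/K)_n$.
\end{proof}

Thus $\dim\calA_n$ is the number of partitions of $n$. By \cite[Theorem 1.5]{FHHSY}, this is also the dimension of the corresponding space over $\bbK$. The elements of that space with coefficients in $\calO$ form a saturated lattice. Its reduction injects into $\calA_n$, and so equals $\calA_n$. Therefore $\calA$ inherits commutativity from \cite[Theorem 1.5]{FHHSY}.

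By Proposition \ref{prop:traces}, $\calA$ is a Hopf subalgebra of $\bA$. A commutative connected graded Hopf algebra over $\bbC$ is a polynomial algebra \cite{MM}. The Poincar\'e series determines the degrees of the generators. This proves Theorem \ref{thm:1} for admissible parameters.

\subsection{Noncommutativity of $\bA$}\label{subsec:comm}

Let $N<\infty$, so that $\gamma\ne0$. Choose $f\in\bA_N$ with $\langle f,B_1\rangle\ne0$. We compute the coefficient of $t_1\cdots t_N$ in \eqref{eq:comm}.

For $1<b\le N$, the function $f(\dots,\widehat{x_b},\dots)$ contains $t_{b-1}$ and $t_b$ only through their product. Each displayed term of $W_b$ contains exactly one of them. So only $b=1$ and $b=N+1$ contribute.

Let $\ell_a\in\calH_a$ be the functional that takes the coefficient of $t_1\cdots t_{a-1}$. The constant term on $\bA_k$ is the functional $e_0^k$. The required coefficient is therefore
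\[
\gamma\sum_{a=1}^{N-1}\langle f,[\ell_a,e_0^{N-a}]\rangle .
\]
Commutators of degree less than $N$ vanish in $\calH$, so only $a=N-1$ remains.

The expansion of a primitive element of $\bA_a$ is divisible by $t_1\cdots t_{a-1}$. On such elements $\ell_a$ agrees with $e_1e_0^{a-2}e_{-1}$, and hence with $\Theta_a$. Thus $\ell_{N-1}\equiv\Theta_{N-1}$ modulo $\fa^2$. The coefficient is $-\gamma\langle f,B_1\rangle\ne0$. So $f*\epsilon_1\ne\epsilon_1*f$, and Theorem \ref{thm:2} is proved.

\subsection{Non-admissible parameters}\label{subsec:bad}

Let $d_n$ be the dimension of the space of primitive elements of $\bA_n$. For $n\ge2$, an element of $\bA_n$ is primitive exactly when its numerator involves only $m_\lambda$ with
\[
\lambda\le2\delta_n-(1,0,\dots,0,-1).
\]
Hence $d_1=d_2=1$. Ordered monomials in a basis of the primitive elements lie in $\calA$. They are linearly independent by \cite{MM}. By symmetry there are two cases.

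\emph{The case $q_1=q_2$.} The two wheel conditions coincide. For $n=3$ there are two partitions $\lambda\le(3,2,1)$ and one linear condition, so $d_3\ge1$. For $n=4$ there are seven partitions $\lambda\le(5,4,2,1)$ with at most four parts. The exponent of $x_4$ lies between $1$ and $5$, so the wheel imposes at most five conditions. Thus $d_4\ge2$ and $\dim\calA_4\ge6$.

\emph{The case $q_1=-1$.} Every numerator $m_\lambda\prod_{i<j}(x_i+x_j)$ with $\lambda\le\delta_n-(1,0,\dots,0,-1)$ satisfies \eqref{eq:wheel} and gives a primitive element. For $n=3,4,5$ there are $1,1,3$ such partitions respectively. Thus $d_5\ge3$ and $\dim\calA_5\ge9$.

This completes the proof of Theorem \ref{thm:1}(1).

For (2), suppose first that some $q_i=1$. Then $\omega(x,y)=\omega(y,x)$, so $\calA$ is commutative. Suppose instead that $\gamma\ne0$. In both cases above there is an $n$ with $d_n\ge2$. Choose a nonzero primitive $f\in\calA_n$ in which the coefficient of $t_1\cdots t_{n-1}$ is zero. Let $f_0$ be its homogeneous part of lowest degree in the $t_i$.

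Every monomial of $f$ contains every $t_i$. So the terms of \eqref{eq:comm} with $1<b\le n$ have order at least $\deg f_0+2$. The part of degree $\deg f_0+1$ is
\[
\gamma\bigl(f_0(t_1,\dots,t_{n-1})\,t_n-t_1\,f_0(t_2,\dots,t_n)\bigr).
\]
Comparing exponents shows that this vanishes only if $f_0$ is a scalar multiple of $t_1\cdots t_{n-1}$, which we have excluded. Hence $\calA$ is not commutative. The proof of Theorem \ref{thm:1} is complete.

\end{document}
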